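\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\innp}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\itm}[1]{\item[{\rm (#1)}]}
\newcommand{\pf}{\medskip\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\Box$\bigskip}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Unitary Sparsification in $M(n,\C)$ and $B(H)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unitary tridiagonalisation of all $n\times n$ matrices is possible only for $n\leq 4$, and on Hilbert space the operators with a band matrix are not even dense. We show that the number of non-zero entries can still be kept linear, for every operator, once a small error is allowed. Each contraction on a separable infinite dimensional Hilbert space has an orthonormal basis in which, for every $\eps$, it lies within $\eps$ of a matrix whose $N\times N$ principal submatrices all have $O(N\eps^{-2}\log^{2}(1/\eps))$ non-zero entries. This is optimal, logarithm included. For $n\times n$ contractions bordered by zeros, the least possible number of entries per row is of order $\min\{n,\eps^{-2}\log^{2}(1/\eps)\}$.
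\end{abstract}
\maketitle

\section{Main Theorem}

Let $H$ be a separable infinite dimensional complex Hilbert space. Index sets $I$ are finite or countable, and an operator on $\ell^{2}(I)$ is identified with its matrix in the standard basis $\{e_{i}\}$. The operator, Hilbert--Schmidt and trace norms are written $\|\cdot\|$, $\|\cdot\|_{2}$ and $\|\cdot\|_{1}$, and ``within $\eps$'' refers to the first of them. The letters $C,c$ stand for positive absolute constants, which may change from line to line.

We call a matrix $[s_{ij}]_{i,j\in I}$ {\em $k$-sparse} if, for every finite $F\subset I$, at most $k|F|$ of the entries $s_{ij}$ with $i,j\in F$ are non-zero. This does not depend on an ordering of $I$. A matrix with at most $k$ non-zero entries in each row is $k$-sparse, so tridiagonal matrices are $3$-sparse. Put
$$
\rho(\eps):=\eps^{-2}\log^{2}(1/\eps),\qquad 0<\eps\leq 1/2 .
$$

\begin{theorem}\label{mainthm}
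There are absolute constants $C,c,\eps_{0}>0$ for which the following hold.
\begin{description}
\itm{i} Let $T$ be a contraction on $H$. There is an orthonormal basis of $H$ in which, for every $\eps\in(0,1/2]$, the matrix of $T$ is within $\eps$ of a $C\rho(\eps)$-sparse matrix. For a sequence of contractions $T_{1},T_{2},\dots$ a common basis can be chosen, with $C\nu^{4}$ in place of $C$ for $T_{\nu}$.

\medskip
\itm{ii} Let $A\in M(n,\C)$ be a contraction. The matrix
$$
\widehat{A}:=\left[\,2^{-n}\,x^{t}Ay\,\right]_{x,y\in\{-1,1\}^{n}}
$$
is unitarily similar to $A\oplus 0$. For every $\eps\in(0,1/2]$ it is within $\eps$ of a matrix with at most $C\rho(\eps)$ non-zero entries in each row and each column.

\medskip
\itm{iii} For every $n$ there is a contraction $A\in M(n,\C)$ with the following property. If $0<\eps\leq\eps_{0}$, and the matrix of $A\oplus 0$ in some orthonormal basis is within $\eps$ of a $k$-sparse matrix, then
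$$
k\geq c\,\min\{n,\rho(\eps)\}.
$$
The zero summand may have any finite or countable dimension. If it is absent, then $k\geq cn$.
\end{description}
\end{theorem}

By (iii), the bound in (i) is optimal up to the constant, and (i) has no finite dimensional analogue without a zero summand. Since $A\oplus 0$ itself has at most $n$ non-zero entries in each row and column, (ii) and (iii) determine the best sparsity up to a constant factor, for all $n$ and all $\eps\leq\eps_{0}$.

For a matrix $K=[k_{ij}]$ let $|K|:=[\,|k_{ij}|\,]$, and let $\|K\|_{r}\in[0,\infty]$ be the operator norm of $|K|$. If this is finite, $K$ is called {\em absolutely bounded}. The proof also gives:

\begin{corollary}\label{abscor}
\mbox{}
\begin{description}
\itm{i} Every contraction on $H$ has an orthonormal basis in which, for every $\eps\in(0,1/2]$, it is within $\eps$ of a matrix $K$ with $\|K\|_{r}\leq C\log(1/\eps)$. The order $\log(1/\eps)$ is optimal. In particular, the operators that have an absolutely bounded matrix in some orthonormal basis are norm dense in $B(H)$.

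\medskip
\itm{ii} For every separable $C^{\ast}$-subalgebra of $B(H)$ there is an orthonormal basis in which each of its elements is a norm limit of sparse matrices (that is, of matrices which are each $k$-sparse for some $k$).
\end{description}
\end{corollary}

\begin{remark}
Pati \cite{Pa} proved that every $4\times 4$ complex matrix is unitarily tridiagonalisable. Longstaff \cite{Lo} had done this for $n=3$ and disproved it for $n\geq 6$, and Fong and Wu \cite{FW} had disproved it for $n=5$. On Hilbert space, a normal operator is diagonal up to a small perturbation \cite{Be}. For general operators a band of any width is too restrictive: some have no band matrix \cite{FW}, and those which have one are not norm dense (see \cite[\S 1.2]{MT1} and \cite[Ch.~16]{BO}).

How sparse the matrix of an arbitrary operator can be made is the question with which Patnaik, Petrovic and Weiss open \cite{PPW}. They obtain block tridiagonal forms with exponentially growing blocks, and M\"uller and Tomilov \cite{MT2} prescribe zeros on very large sets of positions. Theorem \ref{mainthm} answers the question up to small perturbations, with sparsity measured on all principal submatrices.

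The closest earlier work concerns the norm closure $\mathcal{M}$ of the matrices with boundedly many non-zero entries in each row and column. Nishikawa \cite{Ni}, and Braga, Buss, Garcia, Pacheco and Vignati \cite{BBGPV}, embed $\prod_{n}M(n,\C)$ into $\mathcal{M}$. This is a qualitative counterpart of (ii), where our contribution is the optimal rate. Nishikawa also embeds every separable {\em quasidiagonal} $C^{\ast}$-algebra into $\mathcal{M}$, and every separable $C^{\ast}$-algebra into the larger quasi-local algebra. Part (i) gives sparse approximation, in the sense defined above, for {\em all} operators, on the given space and with no added summand or multiplicity. See also remark \ref{openrmk}.

Halmos asked for a description of the operators with an absolutely bounded matrix (see \cite{HS} and \cite[\S 1.6]{MT1}). Corollary \ref{abscor} determines the norm closure of this class. In a fixed basis, the absolutely bounded matrices are not dense \cite{AV}.
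\end{remark}

\section{Some Lemmas}

We shall approximate in two stages, first by absolutely bounded matrices and then by sparse ones. This section sets up the first stage and carries out the second.

\begin{definition}
For a (possibly rectangular) matrix $X$, let $\|X\|_{\log}\in[0,\infty]$ be the infimum of the numbers $a$ such that for every integer $m\geq 1$ there is a matrix $K_{m}$ with
$$
\|X-K_{m}\|\leq a\,m2^{-m},\qquad \|K_{m}\|_{r}\leq a\,m .
$$
\end{definition}

\begin{lemma}\label{normlemma}
\mbox{}
\begin{description}
\itm{i} $\|X\|\leq\|X\|_{r}\leq\|X\|_{2}$ and $\|X\|_{\log}\leq\|X\|_{r}$. Both $\|\cdot\|_{r}$ and $\|\cdot\|_{\log}$ are subadditive. They are unchanged by taking adjoints, by relabelling rows or columns, and by adjoining zero rows or columns.
\itm{ii} Each of $\|XY\|_{\log}$, $\|YX\|_{\log}$, $\|X\otimes Y\|_{\log}$ is at most $\|X\|_{\log}\|Y\|_{r}$.
\itm{iii} Suppose $X=[X_{ab}]$ has at most $d$ non-zero blocks in each block row and each block column. For each of $\|\cdot\|$, $\|\cdot\|_{r}$, $\|\cdot\|_{\log}$, the norm of $X$ is at most $d$ times the supremum of the norms of its blocks.
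\end{description}
\end{lemma}

\pf Part (i) is immediate from the definitions. For (ii), use the approximants $K_{m}Y$, $YK_{m}$ and $K_{m}\otimes Y$, with the entrywise relations $|KY|\leq|K|\,|Y|$ and $|K\otimes Y|=|K|\otimes|Y|$.

For (iii), if all blocks have operator norm at most $t$, then Cauchy--Schwarz gives
$$
|\innp{X\xi}{\eta}|\leq t\sum_{X_{ab}\neq 0}\|\xi_{b}\|\,\|\eta_{a}\|\leq td\,\|\xi\|\,\|\eta\| .
$$
The same estimate for $|X|$ settles $\|\cdot\|_{r}$. For $\|\cdot\|_{\log}$, approximate each non-zero block separately and use these two cases. \done

We need the following theorem of Kyng, Luh and Song \cite{KLS}. It refines the Marcus--Spielman--Srivastava solution of the Kadison--Singer problem.

\begin{theorem}[\cite{KLS}]\label{kls}
Let $u_{1},\dots,u_{l}\in\C^{d}$, and let $\xi_{1},\dots,\xi_{l}$ be independent real random variables with finite supports. Put $\sigma^{2}=\|\sum_{s}\operatorname{Var}(\xi_{s})(u_{s}u_{s}^{\ast})^{2}\|$. Then there are numbers $b_{s}$ in the support of $\xi_{s}$ with
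$$
\Big\|\sum_{s}(b_{s}-\E\xi_{s})\,u_{s}u_{s}^{\ast}\Big\|\leq 4\sigma .
$$
\end{theorem}

The next lemma applies it in the manner of spectral sparsification of graphs.

\begin{lemma}\label{roundlemma}
Let $K=[k_{ij}]_{i,j\in I}$ be a bounded matrix. Let $R$ and $w_{i}$ $(i\in I)$ be positive numbers such that
\begin{equation}\label{schur}
\sum_{j}|k_{ij}|w_{j}\leq Rw_{i}\ \ \mbox{for all } i,\qquad
\sum_{i}|k_{ij}|w_{i}\leq Rw_{j}\ \ \mbox{for all } j,
\end{equation}
and suppose that $k_{ij}=0$ whenever $w_{i}>w_{j}$. Then for every integer $q\geq 1$, $K$ is within $8R/\sqrt{q}$ of a matrix $S$ with at most $9q$ non-zero entries in each row. If all $w_{i}$ are equal, $S$ can be chosen to have at most $9q$ non-zero entries in each column as well.
\end{lemma}

\pf First let $I$ be finite. For each $(i,j)$ with $k_{ij}\neq 0$ put
$$
\omega_{ij}=\frac{k_{ij}}{|k_{ij}|},\qquad
\tau_{ij}=\frac{w_{i}}{w_{j}}\leq 1,\qquad
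a_{ij}=\frac{q\,|k_{ij}|}{R\,\tau_{ij}},\qquad
u_{ij}=e_{i}\oplus\overline{\omega}_{ij}\tau_{ij}e_{j}\in\C^{I}\oplus\C^{I}.
$$
Then
$$
G:=\sum a_{ij}u_{ij}u_{ij}^{\ast}=
\left[\begin{array}{cc}D_{1}&\frac{q}{R}K\\[2pt] \frac{q}{R}K^{\ast}&D_{2}\end{array}\right],
$$
where $D_{1}$ and $D_{2}$ are diagonal, with entries $\sum_{j}a_{ij}$ and $\sum_{i}a_{ij}\tau_{ij}^{2}$. By (\ref{schur}) these entries are at most $q$. As $G$ is positive semidefinite, $\|G\|\leq\|D_{1}\|+\|D_{2}\|\leq 2q$.

Let $\xi_{ij}$ be independent, with values $\lfloor a_{ij}\rfloor$, $\lceil a_{ij}\rceil$ and mean $a_{ij}$. Then $\operatorname{Var}(\xi_{ij})\leq a_{ij}$ and $\|u_{ij}\|^{2}\leq 2$, so $\sigma^{2}\leq 2\|G\|\leq 4q$. Theorem \ref{kls} gives integers $b_{ij}\in\{\lfloor a_{ij}\rfloor,\lceil a_{ij}\rceil\}$ with
$$
\Big\|\sum b_{ij}u_{ij}u_{ij}^{\ast}-G\Big\|\leq 8\sqrt{q}.
$$
Let $S$ have entries $(R/q)b_{ij}\omega_{ij}\tau_{ij}$ where $k_{ij}\neq 0$, and $0$ elsewhere. The upper right block of the last inequality gives $\|S-K\|\leq 8R/\sqrt{q}$. The upper left block gives $\sum_{j}b_{ij}\leq q+8\sqrt{q}\leq 9q$ for each $i$. If all $\tau_{ij}=1$, the lower right block gives the same bound for the columns.

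For infinite $I$, apply this to an increasing sequence of finite principal submatrices exhausting $K$. They all satisfy (\ref{schur}). The two possible values of $b_{ij}$ do not depend on the submatrix, so along a subsequence every $b_{ij}$ is eventually constant. The norm bound and the bounds on the number of entries pass to the entrywise limit. \done

\begin{lemma}\label{sparselemma}
If $K$ is a square matrix with $\|K\|_{r}\leq R$, and $0<\eta\leq R$, then $K$ is within $\eta$ of a $C(R/\eta)^{2}$-sparse matrix.
\end{lemma}

\pf The matrix $L=|K|+|K|^{t}$ has norm at most $2R$. Choose $w^{0}\in\ell^{2}(I)$ with all coordinates positive, and put $w=\sum_{l\geq 0}(4R)^{-l}L^{l}w^{0}$. Then $Lw\leq 4Rw$ coordinatewise, so (\ref{schur}) holds with $4R$ in place of $R$.

Write $K=K_{1}+K_{2}$, where $K_{1}$ retains the entries with $w_{i}\leq w_{j}$. Lemma \ref{roundlemma} applies to $K_{1}$ and to $K_{2}^{\ast}$, and yields matrices $S_{1}$ and $S_{2}$. Then $S_{1}+S_{2}^{\ast}$ is $18q$-sparse and within $64R/\sqrt{q}$ of $K$. Take $q=\lceil(64R/\eta)^{2}\rceil$. \done

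\begin{lemma}\label{measurelemma}
For each integer $m\geq 1$ there is a real measure $\mu$ on $[-\frac12,\frac12]$, of total variation at most $2m$, whose moments $c_{d}=\int t^{d}\,d\mu(t)$ satisfy $c_{1}=1$ and $|c_{d}|\leq m2^{-m}$ for all $d\neq 1$.
\end{lemma}

\pf Bernstein's inequality gives $|f'(0)|\leq 2m\max_{|t|\leq 1/2}|f(t)|$ for real polynomials $f$ of degree at most $m$. By the Hahn--Banach theorem, a measure $\mu$ of total variation at most $2m$ represents $f\mapsto f'(0)$ on these polynomials. So $c_{1}=1$, and $c_{d}=0$ for the other $d\leq m$. For $d>m$ we have $|c_{d}|\leq 2m2^{-d}\leq m2^{-m}$. \done

\section{The matrices $\widehat{A}$ and $\Theta(t)$}

Here we show that $\widehat{A}$ is close to a combination of matrices with non-negative entries, with bounds independent of $n$. We use Gaussian second quantisation, for which \cite[Ch.~4]{Ja} is a general reference. The device of isolating its linear term at logarithmic cost comes from Pisier's estimate of the $K$-convexity constant \cite[Ch.~2]{Pi}.

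\begin{notation}
Let $Q_{n}=\{-1,1\}^{n}$, with $Q_{0}$ a single point. The formula $(V_{n}\xi)(x)=2^{-n/2}\sum_{i}x_{i}\xi_{i}$ defines an isometry $V_{n}:\C^{n}\to\ell^{2}(Q_{n})$. For an $n'\times n$ matrix $A$ put
$$
\widehat{A}:=V_{n'}AV_{n}^{\ast}.
$$
When $n'=n$ this is the matrix in theorem \ref{mainthm}(ii), and it is unitarily similar to $A\oplus 0$.

Let $\gamma_{n}$ be standard Gaussian measure on $\R^{n}$. For $\xi\in\R^{n}$ write
$$
g_{\xi}(u):=\exp(\xi\cdot u-\|\xi\|^{2}/2)=\sum_{d\geq 0}h_{d,\xi}(u),
$$
with $h_{d,\xi}$ homogeneous of degree $d$ in $\xi$. For fixed $d$ the $h_{d,\xi}$ span the $d$-th Hermite space, and $L^{2}(\gamma_{n})$ is the orthogonal sum of these spaces. Let $\Pi_{d}$ be the corresponding projections. Then $\Pi_{1}=L_{n}L_{n}^{\ast}$, where $L_{n}:\C^{n}\to L^{2}(\gamma_{n})$ is the isometry $(L_{n}\xi)(u)=\sum_{i}\xi_{i}u_{i}$.

Finally, let $J_{n}:\ell^{2}(Q_{n})\to L^{2}(\gamma_{n})$ be the isometry $(J_{n}\phi)(u)=2^{n/2}\phi(\sgn u)$, the sign being taken coordinatewise. Since $\int|u_{i}|\,d\gamma_{n}=\sqrt{2/\pi}$, we have
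\begin{equation}\label{JL}
J_{n}^{\ast}L_{n}=\sqrt{2/\pi}\;V_{n}.
\end{equation}
\end{notation}

\begin{lemma}\label{cubelemma}
Let $A$ be a complex $n'\times n$ matrix and $m\geq 1$. There is a matrix $K$ with
$$
\|\widehat{A}-K\|\leq\pi m2^{-m}\|A\|,\qquad \|K\|_{r}\leq 2\pi m\|A\| .
$$
If $n'=n$, all row and column sums of $|K|$ are also at most $2\pi m\|A\|$. In particular, $\|\widehat{A}\|_{\log}\leq 2\pi\|A\|$ for all $n,n'$.
\end{lemma}

\pf If $n$ or $n'$ is $0$, take $K=0$. Otherwise, first consider a {\em real} $n'\times n$ contraction $B$. Let $u\in\R^{n'}$ and $v\in\R^{n}$ be independent standard Gaussian vectors. Then
$$
u_{B}:=B^{t}u+(1-B^{t}B)^{1/2}v
$$
is a standard Gaussian vector in $\R^{n}$. So $\Gamma(B)f:=\E[f(u_{B})\mid u]$ defines a contraction from $L^{2}(\gamma_{n})$ to $L^{2}(\gamma_{n'})$.

Integration over $v$ gives $\Gamma(B)g_{\xi}=g_{B\xi}$, and hence $\Gamma(B)h_{d,\xi}=h_{d,B\xi}$. Therefore
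\begin{equation}\label{gamma}
\Gamma(B)L_{n}=L_{n'}B,\qquad
\Gamma(tB)=\Gamma(B)\sum_{d\geq 0}t^{d}\,\Pi_{d}\quad(|t|\leq 1/2).
\end{equation}

Put $\Theta(t):=J_{n'}^{\ast}\Gamma(tB)J_{n}$. Its $(x,y)$ entry is
$$
2^{(n+n')/2}\;\mathrm{Prob}\,(\sgn u=x,\ \sgn u_{tB}=y)\geq 0 .
$$
Thus $\|\Theta(t)\|_{r}=\|\Theta(t)\|\leq 1$, and $\Theta(t)$ is doubly stochastic if $n'=n$. With $\mu$ from lemma \ref{measurelemma}, let
$$
K_{B}:=\frac{\pi}{2}\int\Theta(t)\,d\mu(t).
$$
Then $\|K_{B}\|_{r}\leq\pi m$, and if $n'=n$ the row and column sums of $|K_{B}|$ are at most $\pi m$. By (\ref{JL}) and (\ref{gamma}),
$$
K_{B}=V_{n'}BV_{n}^{\ast}+\frac{\pi}{2}\,J_{n'}^{\ast}\Gamma(B)\Big(\sum_{d\neq 1}c_{d}\Pi_{d}\Big)J_{n}.
$$
The $\Pi_{d}$ are mutually orthogonal, so the last term has norm at most $\frac{\pi}{2}m2^{-m}$.

A complex contraction is $B_{1}+\sqrt{-1}\,B_{2}$, where its entrywise real and imaginary parts $B_{1},B_{2}$ are real contractions. Take $K=K_{B_{1}}+\sqrt{-1}\,K_{B_{2}}$. The general case follows by scaling. \done

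\section{A choice of basis}

Applying lemma \ref{cubelemma} to the blocks of a block tridiagonal form of $T$ would give a result about $T\oplus 0$. To get one about $T$ itself, we set aside an orthonormal sequence on which $T$ is nearly scalar, and use it to fill the extra dimensions. The first paragraph of the next proof is the usual staircase construction, as in \cite{PPW}.

\begin{lemma}\label{blocklemma}
Let $T_{1},T_{2},\dots$ be contractions on $H$. There are scalars $|\lambda_{\nu}|\leq 1$ and an orthogonal decomposition
$$
H=H'\oplus H'',\qquad H'=\bigoplus_{j\geq 1}H_{j},\qquad H''=\bigoplus_{s\geq 1}\C f_{s},
$$
with $0\leq\dim H_{j}<\infty$ and $\|f_{s}\|=1$, such that for every $\nu$:
\begin{description}
\itm{i} with respect to the summands $H_{j}$ and $\C f_{s}$, the operator $T_{\nu}-\lambda_{\nu}$ has at most $6\nu$ non-zero blocks in each block row and each block column;
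\itm{ii} the compression of $T_{\nu}-\lambda_{\nu}$ to $H''$ has Hilbert--Schmidt norm at most $3\nu$.
\end{description}
\end{lemma}

\pf Inductively choose finite dimensional subspaces $0=E_{0}\subsetneq E_{1}\subsetneq\cdots$ with dense union, such that $E_{j+1}$ contains $T_{\nu}E_{j}$ and $T_{\nu}^{\ast}E_{j}$ for all $\nu\leq j$. Then $T_{\nu}$ and $T_{\nu}^{\ast}$ map $E_{j}$ into $E_{\max(j,\nu)+1}\subset E_{j+\nu}$ for all $j,\nu\geq 1$. So with respect to the spaces $G_{j}=E_{j}\ominus E_{j-1}$, the $(i,j)$ block of $T_{\nu}$ vanishes when $|i-j|>\nu$.

Pick a unit vector in each $G_{j}$. By a diagonal argument we can select from these a subsequence $f_{s}\in G_{j_{s}}$, and find scalars $|\lambda_{\nu}|\leq 1$, such that
$$
j_{s+1}-j_{s}>s\ \ \mbox{for all } s,\qquad
|\innp{T_{\nu}f_{s}}{f_{s}}-\lambda_{\nu}|\leq 2^{-s}\ \ \mbox{for } s\geq\nu .
$$
Put $H_{j_{s}}=G_{j_{s}}\ominus\C f_{s}$, and $H_{j}=G_{j}$ for the other $j$. Each $G_{j}$ has been split into at most two pieces, and $2(2\nu+1)\leq 6\nu$. This gives (i).

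If $s\neq s'$ and $\max(s,s')>\nu$, then $|j_{s}-j_{s'}|>\nu$, so $\innp{T_{\nu}f_{s}}{f_{s'}}=0$. The compression in (ii) is therefore the direct sum of a $\nu\times\nu$ matrix of norm at most $2$ and a diagonal matrix with entries bounded by $2^{-s}$. Its Hilbert--Schmidt norm is at most $2\sqrt{\nu}+1\leq 3\nu$. \done

\begin{lemma}\label{basislemma}
Let $T_{1},T_{2},\dots$ be contractions on $H$. There are a countable set $I$ and a unitary $U:H\to\ell^{2}(I)$ such that $\|UT_{\nu}U^{\ast}\|_{\log}\leq C\nu$ for all $\nu$.
\end{lemma}

\pf Take the decomposition of lemma \ref{blocklemma}, and identify $H_{j}$ with $\C^{n_{j}}$. Let $Q$ be the disjoint union of the sets $Q_{n_{j}}$, and put
$$
V=\bigoplus_{j}V_{n_{j}}:H'\to\ell^{2}(Q),\qquad P=VV^{\ast}.
$$
Let $I=Q\times\{0,1,2,\dots\}$, so that $\ell^{2}(I)=\ell^{2}(Q)\otimes\ell^{2}$. Let $Z$ be the unilateral shift on the second factor. Define
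$$
\widetilde{V}\xi=V\xi\otimes e_{0},\qquad
W=(1-P)\otimes 1+P\otimes Z=1+P\otimes(Z-1).
$$
Both are isometries, and $WW^{\ast}=1-P\otimes e_{0}e_{0}^{\ast}=1-\widetilde{V}\widetilde{V}^{\ast}$.

Since $I$ is countably infinite, we may identify $H''$ with $\ell^{2}(I)$ by any bijection between the $f_{s}$ and the standard basis vectors. Then
$$
U(\xi\oplus\eta):=\widetilde{V}\xi+W\eta\qquad(\xi\in H',\ \eta\in H'')
$$
is a unitary from $H$ onto $\ell^{2}(I)$, independent of $\nu$.

Fix $\nu$, and write
$$
T_{\nu}-\lambda_{\nu}=\left[\begin{array}{cc}A&B_{1}\\ B_{2}^{\ast}&D\end{array}\right]
\quad\mbox{on } H'\oplus H''.
$$
This operator has norm at most $2$, and
\begin{equation}\label{fiveterms}
UT_{\nu}U^{\ast}=\lambda_{\nu}+\widetilde{V}A\widetilde{V}^{\ast}+(\widetilde{V}B_{1})W^{\ast}+W(\widetilde{V}B_{2})^{\ast}+WDW^{\ast}.
\end{equation}
We bound $\|\cdot\|_{\log}$ of each term by lemma \ref{normlemma}. The scalar contributes at most $1$.

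The blocks of $VAV^{\ast}$ are the matrices $\widehat{A_{ij}}$, where $A_{ij}:H_{j}\to H_{i}$ are the blocks of $A$. By lemmas \ref{cubelemma} and \ref{blocklemma}(i), $\|\widetilde{V}A\widetilde{V}^{\ast}\|_{\log}\leq 6\nu\cdot 4\pi$.

The same argument for the identity of $H'$ gives $\|P\|_{\log}\leq 2\pi$. As $\|Z-1\|_{r}\leq 2$, we get $\|W\|_{\log}\leq 1+4\pi$. For $l=1,2$, each block of $VB_{l}$ is a single column of norm at most $2$, so $\|\widetilde{V}B_{l}\|_{r}\leq 12\nu$. The third and fourth terms of (\ref{fiveterms}) therefore contribute at most $12\nu(1+4\pi)$ each.

Finally, $\|WDW^{\ast}\|_{\log}\leq\|WDW^{\ast}\|_{2}=\|D\|_{2}\leq 3\nu$ by lemma \ref{blocklemma}(ii). \done

\section{Volume and trace computations}

This section prepares the lower bound.

\begin{notation}\label{weights}
A matrix of $A\oplus 0$ in an orthonormal basis is the same as a matrix $T=[t_{ij}]=VAV^{\ast}$, with $V:\C^{n}\to\ell^{2}(I)$ an isometry. Put $v_{i}=V^{\ast}e_{i}$ and $p_{i}=\|v_{i}\|^{2}$. Then
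$$
t_{ij}=v_{i}^{\ast}Av_{j},\qquad \sum_{i}v_{i}v_{i}^{\ast}=1,\qquad 0\leq p_{i}\leq 1,\qquad \sum_{i}p_{i}=n .
$$
The {\em weight} of a set $\Lambda\subset I\times I$ is $p(\Lambda):=\sum_{(i,j)\in\Lambda}p_{i}p_{j}$. Thus $I\times I$ has weight $n^{2}$. We also let
$$
\mathcal{D}=\left\{A\in M(n,\C):\left\|A-\tfrac{2}{3}\right\|\leq\tfrac{1}{3}\right\}.
$$
Every $A\in\mathcal{D}$ satisfies $\frac13\leq\|A\|\leq 1$ and $\|A^{-1}\|\leq 3$.
\end{notation}

First we find an $A$ for which $T$ is never concentrated on a set of small weight. The underlying count is that $M(n,\C)$ has $2n^{2}$ real parameters and $U(n)$ only $n^{2}$. Metric forms of this count were used by Herrero and Szarek \cite{HeSz}. Since $I$ may be arbitrarily large, we begin by sampling it down to size $O(n)$.

\begin{lemma}\label{volumelemma}
There are absolute constants $\beta,\delta>0$ such that for every $n$ some $A\in\mathcal{D}$ has the following property. For every isometry $V$, and every $\Lambda$ with $p(\Lambda)\leq\beta n^{2}$,
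$$
\sum_{(i,j)\notin\Lambda}|t_{ij}|^{2}>\delta^{2}n .
$$
\end{lemma}

\pf We take $\delta\leq 1$ with $\delta^{-2}$ an integer, and $\beta\leq 1/4$. Both are fixed below. Put $N=\delta^{-2}n$, and call $A\in\mathcal{D}$ {\em exceptional} if the property fails for it.

\medskip\noindent
{\bf Claim 1:} If $A$ is exceptional, there are an isometry $Y:\C^{n}\to\C^{N}$ and a matrix $X\in M(N,\C)$ with at most $4\beta N^{2}$ non-zero entries such that $\|YAY^{\ast}-X\|_{2}\leq 9\delta\sqrt{n}$.

\medskip\noindent
{\bf Proof of Claim 1:} Let $V$ and $\Lambda$ violate the property. Draw indices $i_{1},\dots,i_{N}$ independently, $i$ having probability $p_{i}/n$. Put $z_{a}=\delta v_{i_{a}}/\|v_{i_{a}}\|$, and let $Z$ be the $N\times n$ matrix with rows $z_{a}^{\ast}$. The matrices $z_{a}z_{a}^{\ast}$ are independent with mean $N^{-1}\cdot 1$, so
$$
\E\|Z^{\ast}Z-1\|_{2}^{2}\leq N\delta^{4}=\delta^{2}n .
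$$

The $(a,b)$ entry of $ZAZ^{\ast}$ is $\delta^{2}t_{i_{a}i_{b}}/\sqrt{p_{i_{a}}p_{i_{b}}}$, of modulus at most $\delta^{2}$. Let $X$ retain the entries with $a\neq b$ and $(i_{a},i_{b})\in\Lambda$. Their expected number is at most $N^{2}p(\Lambda)/n^{2}\leq\beta N^{2}$, and
$$
\E\|ZAZ^{\ast}-X\|_{2}^{2}\leq N\delta^{4}+\frac{N^{2}\delta^{4}}{n^{2}}\sum_{(i,j)\notin\Lambda}|t_{ij}|^{2}\leq 2\delta^{2}n .
$$
By Markov's inequality there is an outcome in which none of these three quantities exceeds four times the bound on its mean. For this outcome, $\|Z^{\ast}Z-1\|_{2}\leq 2\delta\sqrt{n}$ and $\|ZAZ^{\ast}-X\|_{2}\leq 3\delta\sqrt{n}$.

Write $Z=Y(1+\Delta)$, with $Y$ an isometry and $1+\Delta=(Z^{\ast}Z)^{1/2}$. For $s\geq 0$ both $|s-1|$ and $(s-1)^{2}$ are at most $|s^{2}-1|$. So $\|\Delta\|_{2}$ and $\|\Delta^{2}\|_{2}$ are at most $2\delta\sqrt{n}$. H\"older's inequality for Schatten norms gives $\|\Delta A\Delta\|_{2}\leq\|\Delta^{2}\|_{2}$. Hence
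$$
\|ZAZ^{\ast}-YAY^{\ast}\|_{2}=\|\Delta A+A\Delta+\Delta A\Delta\|_{2}\leq 6\delta\sqrt{n},
$$
and the claim follows.

\medskip\noindent
{\bf Claim 2:} Let $A,A'\in\mathcal{D}$, and let $Y,Y'$ be isometries with $\|YAY^{\ast}-Y'A'Y'^{\ast}\|_{2}\leq\eta$. Then $\|A-UA'U^{\ast}\|_{2}\leq 7\eta$ for some $U\in U(n)$.

\medskip\noindent
{\bf Proof of Claim 2:} The contraction $B=Y^{\ast}Y'$ satisfies $\|A-BA'B^{\ast}\|_{2}\leq\eta$. Multiplying the given difference by $A^{-1}Y^{\ast}$ on the left and by $1-Y'Y'^{\ast}$ on the right gives $\|Y^{\ast}(1-Y'Y'^{\ast})\|_{2}\leq 3\eta$. In terms of the singular values $s_{l}$ of $B$, this says $\sum(1-s_{l}^{2})\leq 9\eta^{2}$. A unitary polar factor $U$ of $B$ therefore satisfies $\|B-U\|_{2}^{2}=\sum(1-s_{l})^{2}\leq 9\eta^{2}$. So $\|BA'B^{\ast}-UA'U^{\ast}\|_{2}\leq 6\eta$, which proves the claim.

\medskip
We now cover the exceptional set by balls. Recall that a ball of radius $R$ in a real normed space of dimension $d$ has an $\eta$-net of at most $(1+2R/\eta)^{d}$ points.

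The matrices $X$ of Claim 1 have $\|X\|_{2}\leq 10\sqrt{n}$ and at most $r=\lfloor 4\beta N^{2}\rfloor$ non-zero entries. So they are covered by at most
$$
\binom{N^{2}}{r}\left(\frac{21}{\delta}\right)^{2r}\leq
\left(\frac{441\,e}{4\beta\delta^{2}}\right)^{4\beta\delta^{-4}n^{2}}
$$
Hilbert--Schmidt balls of radius $\delta\sqrt{n}$. Given $\delta$, choose $\beta$ so small that this number is at most $e^{n^{2}}$ for all $n$. If the matrices $X$ belonging to two exceptional matrices lie in the same ball, Claim 2 applies with $\eta=20\delta\sqrt{n}$. Thus the exceptional set lies within Hilbert--Schmidt distance $140\delta\sqrt{n}$ of the union of at most $e^{n^{2}}$ unitary orbits of contractions.

The group $U(n)$ is a $1$-Lipschitz image of the ball of radius $\pi$ in the hermitian matrices, under the exponential map. So it has a $\delta$-net in operator norm with at most $(8/\delta)^{n^{2}}$ points. Consequently the exceptional set is covered by at most $(8e/\delta)^{n^{2}}$ Hilbert--Schmidt balls of radius $142\delta\sqrt{n}$.

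Let $G$ be a standard Gaussian vector in $M(n,\C)=\R^{2n^{2}}$. There is an absolute constant $a$ such that $\|G\|\leq a\sqrt{n}$ with probability at least $1/2$ \cite[\S 4.4]{Ve}. So $A=\frac{2}{3}+G/(3a\sqrt{n})$ lies in $\mathcal{D}$ with probability at least $1/2$.

A ball of radius $R$ in $\R^{2n^{2}}$ has Gaussian measure at most $(R^{2}/2)^{n^{2}}/(n^{2})!\leq(eR^{2}/2n^{2})^{n^{2}}$. Taking $R=426\,a\delta n$, we see that $A$ lies in one of the covering balls with probability at most
$$
(8e/\delta)^{n^{2}}(C\delta^{2})^{n^{2}}=(8eC\delta)^{n^{2}}.
$$
For a small enough absolute $\delta$ this is less than $1/2$ for every $n$. Hence some $A\in\mathcal{D}$ is not exceptional. \done

Next we show that a sparse approximation does force concentration. We pair the error with a matrix whose entries are small and whose trace norm is controlled. The trade-off between these two bounds produces the logarithm.

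\begin{lemma}\label{tracelemma}
In notation \ref{weights}, let $\|A\|\leq 1$. Suppose that $T$ is within $\eps$ of a $k$-sparse matrix $S$, and let $\Omega$ be the set of positions of the non-zero entries of $S$. For $0<\theta\leq 1$ put
$$
\Lambda=\Omega\cup\{(i,j):|t_{ij}|>\theta\sqrt{p_{i}p_{j}}\}.
$$
Then:
\begin{description}
\itm{i} $p(\Lambda)\leq(k+\theta^{-2})\,n$;
\itm{ii} $\sum_{(i,j)\notin\Lambda}|t_{ij}|^{2}\leq 4\eps n\,(e^{2/\theta}+\theta\sqrt{k})$.
\end{description}
\end{lemma}

\pf For $s>0$ the set $F_{s}=\{i:p_{i}>s\}$ is finite. Since $S$ is $k$-sparse,
\begin{equation}\label{layer}
\sum_{(i,j)\in\Omega}\min(p_{i},p_{j})=\int_{0}^{1}|\Omega\cap(F_{s}\times F_{s})|\,ds\leq k\int_{0}^{1}|F_{s}|\,ds=kn .
\end{equation}
So $p(\Omega)\leq kn$. The second set in the definition of $\Lambda$ has weight at most $\theta^{-2}\|T\|_{2}^{2}\leq\theta^{-2}n$. This proves (i).

For (ii) it suffices to bound the sum over $F\times F$, for an arbitrary finite set $F$ of indices with $p_{i}>0$. From now on all indices lie in $F$. Put $u_{i}=v_{i}/\sqrt{p_{i}}$ and $a_{ij}=u_{i}^{\ast}Au_{j}$, so that $t_{ij}=\sqrt{p_{i}p_{j}}\,a_{ij}$. Consider the entire function
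$$
\phi(x)=\theta^{2}\sin^{2}(x/\theta)/x .
$$
For real $x$ we have $|\phi(x)|\leq\theta$ and $x\phi(x)\geq 0$, and $x\phi(x)\geq x^{2}/2$ if $|x|\leq\theta$. The moduli of the Taylor coefficients of $\phi$ sum to $\theta^{2}\sinh^{2}(1/\theta)\leq e^{2/\theta}$. Define $B=[b_{ij}]$ by
$$
b_{ij}=\sqrt{p_{i}p_{j}}\,\big(\phi(\re a_{ij})+\sqrt{-1}\,\phi(\im a_{ij})\big).
$$
Then $\re(\overline{b}_{ij}t_{ij})\geq 0$ always, and $\re(\overline{b}_{ij}t_{ij})\geq|t_{ij}|^{2}/2$ if $|a_{ij}|\leq\theta$.

Now $\re a_{ij}$ is the euclidean inner product of $u_{i}$ and $Au_{j}$ in $\R^{2n}$. So $\sqrt{p_{i}p_{j}}\,(\re a_{ij})^{d}$ is the inner product of the real tensors $\sqrt{p_{i}}\,u_{i}^{\otimes d}$ and $\sqrt{p_{j}}\,(Au_{j})^{\otimes d}$. The matrix with these entries is thus a product of two matrices of Hilbert--Schmidt norm at most $\sqrt{n}$, and has trace norm at most $n$. The same holds for $\im a_{ij}$, on replacing $A$ by $-\sqrt{-1}\,A$. Summing the Taylor series gives
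$$
\|B\|_{1}\leq 2n\,e^{2/\theta}.
$$

Let $r_{ij}$ be the entries of $T-S$. Outside $\Omega$ they equal $t_{ij}$. Therefore
\begin{align*}
\frac12\sum_{(i,j)\notin\Lambda}|t_{ij}|^{2}
&\leq\re\sum_{(i,j)\notin\Omega}\overline{b}_{ij}r_{ij}
\leq\Big|\sum_{i,j}\overline{b}_{ij}r_{ij}\Big|+\sum_{(i,j)\in\Omega}|b_{ij}|\,|r_{ij}|\\
&\leq\eps\|B\|_{1}+\sqrt{2}\,\theta\sum_{(i,j)\in\Omega}|r_{ij}|\sqrt{p_{i}p_{j}} .
\end{align*}
Every row and column of $T-S$ has norm at most $\eps$, so $\sum|r_{ij}|^{2}\max(p_{i},p_{j})\leq 2\eps^{2}n$. By Cauchy--Schwarz and (\ref{layer}), the last sum in the display is at most $\sqrt{2\eps^{2}n}\,\sqrt{kn}$. This proves (ii). \done

\section{Proof of the Main Theorem}

\noindent{\bf Proof of Theorem \ref{mainthm}:}

\medskip
(i) A single contraction is treated as $T_{1}$. Let $U$ be as in lemma \ref{basislemma}, and use the basis $\{U^{\ast}e_{i}\}_{i\in I}$. Given $\nu$ and $\eps$, let $m$ be the least positive integer with $C\nu m2^{-m}\leq\eps/2$. Then $m=O(\log(2\nu/\eps))=O(\nu\log(1/\eps))$. So there is a matrix $K$ with
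\begin{equation}\label{regapprox}
\|UT_{\nu}U^{\ast}-K\|\leq\eps/2,\qquad \|K\|_{r}\leq C\nu^{2}\log(1/\eps).
\end{equation}
By lemma \ref{sparselemma}, $K$ is within $\eps/2$ of a $C\nu^{4}\rho(\eps)$-sparse matrix.

\medskip
(ii) Choose $m\leq C\log(1/\eps)$ with $\pi m2^{-m}\leq\eps/2$, and let $K$ be given by lemma \ref{cubelemma}. Apply lemma \ref{roundlemma} with all $w_{i}=1$, $R=2\pi m$ and $q=\lceil(16R/\eps)^{2}\rceil$. The resulting matrix is within $\eps$ of $\widehat{A}$, and has at most $9q\leq C\rho(\eps)$ non-zero entries in each row and column.

\medskip
(iii) Take $A,\beta,\delta$ from lemma \ref{volumelemma}. Fix $\eps_{0}\leq e^{-4}$ with $8\sqrt{\eps_{0}}\leq\delta^{2}$ and $\eps_{0}^{2}\leq\beta$. Suppose that $T=VAV^{\ast}$ is within $\eps\leq\eps_{0}$ of a $k$-sparse matrix $S$.

\medskip\noindent
{\em Case 1: $\rho(\eps)\leq n$.}\; If $k\geq\beta n/2$ we are done, so assume $k<\beta n/2$. Put $\theta=4/\log(1/\eps)\leq 1$. Then $e^{2/\theta}=\eps^{-1/2}$ and $\theta^{-2}=\eps^{2}\rho(\eps)/16\leq\beta n/2$. The set $\Lambda$ of lemma \ref{tracelemma} therefore has weight at most $\beta n^{2}$. Comparing lemma \ref{volumelemma} with lemma \ref{tracelemma}(ii), we get
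$$
\delta^{2}<4\sqrt{\eps}+\frac{16\,\eps\sqrt{k}}{\log(1/\eps)} .
$$
Since $4\sqrt{\eps}\leq\delta^{2}/2$, it follows that $k\geq(\delta^{2}/32)^{2}\rho(\eps)$.

\medskip\noindent
{\em Case 2: $\rho(\eps_{0})\leq n<\rho(\eps)$.}\; There is an $\eps'\in(\eps,\eps_{0}]$ with $\rho(\eps')=n$. Case 1, applied to $\eps'$, gives $k\geq cn$.

\medskip\noindent
{\em Case 3: $n<\rho(\eps_{0})$.}\; As $\|T\|\geq 1/3>\eps$, we have $S\neq 0$. So $k\geq 1/2\geq n/(2\rho(\eps_{0}))$.

\medskip
Finally, suppose there is no zero summand. Then $V$ is unitary, all $p_{i}=1$, and the support of $S$ has weight at most $kn$. If $k\leq\beta n$, lemma \ref{volumelemma} gives $\|T-S\|_{2}^{2}>\delta^{2}n$. Then $\|T-S\|>\delta\geq\eps_{0}$, a contradiction. So $k>\beta n$. \done

\noindent{\bf Proof of Corollary \ref{abscor}:} The upper bound in (i) is (\ref{regapprox}) with $\nu=1$. For optimality, let $\eps\leq\eps_{0}/2$ and $n\geq\rho(2\eps)$, and take $A$ from lemma \ref{volumelemma}. Suppose a matrix of $A\oplus 0$ is within $\eps$ of $K$, with $R=\|K\|_{r}$ finite. Then $R\geq\frac13-\eps\geq\eps$. By lemma \ref{sparselemma}, that matrix is within $2\eps$ of a $C(R/\eps)^{2}$-sparse matrix. Theorem \ref{mainthm}(iii) now gives $R\geq c\log(1/\eps)$.

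For (ii), apply theorem \ref{mainthm}(i) to a dense sequence in the unit ball of the algebra. \done

\begin{remark}\label{openrmk}
The approximant in theorem \ref{mainthm}(i) is the sum of a matrix with $O(\rho(\eps))$ non-zero entries in each row and a matrix with $O(\rho(\eps))$ non-zero entries in each column. Individual rows and columns of the sum may be long, because the construction joins sets $Q_{n_{j}}$ of very different sizes. So the theorem does not decide the question, left open in \cite{Ni}, whether every separable $C^{\ast}$-algebra embeds into $\mathcal{M}$. We also do not know how far the order $2^{n}$ in theorem \ref{mainthm}(ii) can be reduced.
\end{remark}

\end{document}
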